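\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\BS}{\mathbb S}
\newcommand{\MM}{\mathfrak M}
\newcommand{\UU}{\mathcal U_q}
\newcommand{\XX}{\mathcal X_q}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\WW}{\mathbf W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title[Semilinear equations with Hardy potential]{The trace space and sharp stability for semilinear elliptic equations with Hardy potential}
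\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\mathbb R^N$ be a bounded $C^2$ domain, $\de=\mathrm{dist}(\cdot,\bd)$, $\mu\le1/4$ and $q>1$. We consider solutions of any sign of $-\Delta u-\mu\de^{-2}u+|u|^{q-1}u=0$ such that $\int_\Om|u|^q\de^{\al}dx<\infty$, where $\al=\frac12+\sqrt{\frac14-\mu}$. The positive ones are the moderate solutions of Marcus and Nguyen. Put $s=2-(1+\al)/q'$. If $s\le 0$ the only such solution is zero. If $s>0$ their boundary traces form exactly the Banach space $L^1(\bd)+B^{-s,q}(\bd)$, and the trace map is a homeomorphism if and only if $\mu$ does not exceed the Hardy constant of $\Om$. Below the Hardy constant we obtain a two-sided a-priori estimate and the optimal H\"older exponent of the solution map. For weakly convergent positive measures we give an explicit necessary and sufficient condition for stability, and we determine, up to constants, the mass lost when it fails.
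\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Dirichlet problem for the equation
\begin{equation}\label{N}
-L_\mu u+|u|^{q-1}u=0,\qquad L_\mu=\Delta+\frac{\mu}{\de^2},
\end{equation}
in a bounded $C^2$ domain $\Om\subset\mathbb R^N$, $N\ge2$. Here $q>1$, $\mu\le\frac14$ and $\de(x)=\mathrm{dist}(x,\bd)$. Solutions may change sign. Let $C_H\in(0,\frac14]$ be the best constant in Hardy's inequality $\int_\Om|\nabla\zeta|^2\ge C_H\int_\Om\zeta^2\de^{-2}$, $\zeta\in C_c^\infty(\Om)$. Put
$$\al_\pm=\tfrac12\pm\sqrt{\tfrac14-\mu},\qquad \al=\al_+,\qquad q_{\mu,c}=\frac{N+\al}{N-2+\al}.$$
We write $L^r_{\de^\al}=L^r(\Om;\de^\al dx)$, and $\|\cdot\|_r$ always denotes the norm of this space. The space of finite measures on $\bd$ is denoted by $\MM$ and its positive cone by $\MM^+$.

For $0<\mu<C_H$, Marcus and Nguyen \cite{MN} proved that a positive solution of \eqref{N} is \emph{moderate}, that is, dominated by an $L_\mu$-harmonic function, exactly when it belongs to $L^q_{\de^\al}$. Such a solution is determined by a measure, its normalized boundary trace. If $q<q_{\mu,c}$, they showed that every positive measure is a trace and that weak convergence of the traces implies convergence of the solutions in $L^q_{\de^\al}$. If $q\ge q_{\mu,c}$, Dirac measures are not traces.

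Gkikas and V\'eron \cite{GV} treated $0<\mu\le\frac14$ in convex domains and characterized the positive measures that are traces by means of a Besov capacity. Marcus and Moroz \cite{MM} extended the results of \cite{MN} to all $\mu<\frac14$. Signed measures and more general potentials were studied in \cite{BMN,Ma}. In the supercritical case stability may fail: for $\mu=0$ the limit of the solutions has in general a different trace, the reduced limit, see Bhakta and Marcus \cite{BM} and, for interior data, Marcus and Ponce \cite{MP}.

In all of these works the data are measures. However, a sign-changing solution in $L^q_{\de^\al}$ need not have a measure as its trace. We determine the traces of all solutions in $L^q_{\de^\al}$, and the exact topology in which the problem is stable, for every $q>1$. Put
\begin{equation}\label{s}
p=\frac q{q-1},\qquad s=2-\frac{1+\al}p .
\end{equation}
Then $s<2$, and $s\le0$ only when $\mu<0$ and $q\ge1-2/\al_-$. Moreover $q<q_{\mu,c}$ if and only if $sp>N-1$.

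For $s>0$ let $B^{s,p}=B^s_{p,p}(\bd)$ be the Besov space and let $B^{-s,q}$ be its dual, with norm $\|\cdot\|_{-s,q}$. Measures and elements of $B^{-s,q}$ are regarded as functionals on $\DD=B^{s,p}\cap C(\bd)$.

\begin{definition}
We denote by $\UU$ the set of solutions $u\in C^2(\Om)\cap L^q_{\de^\al}$ of \eqref{N}, with the metric of $L^q_{\de^\al}$. For $s>0$ we put $\XX=L^1(\bd)+B^{-s,q}$ and
$$\|T\|_{\XX}=\inf\big(\|f\|_{L^1(\bd)}+\|\la\|_{-s,q}\big),\qquad
\mathcal E(T)=\inf\big(\|f\|_{L^1(\bd)}+\|\la\|^q_{-s,q}\big),$$
both infima being taken over the decompositions $T=f+\la$.
\end{definition}

If $\mu\ge C_H$, the operator $L_\mu$ may have no Green function. We therefore fix $0\le V\in C_c^\infty(\Om)$ such that
$$L:=L_\mu-V$$
has a positive minimal Green function $G$, and write $\GG[F]=\int_\Om G(\cdot,z)F(z)dz$. We take $V=0$ if $\mu<C_H$ and $V\not\equiv0$ otherwise. We also fix $x_0\in\Om$ and a positive function $\phi\in C^2(\Om)$ equal to $G(x_0,\cdot)$ near $\bd$. The Martin kernel and the corresponding operator are
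$$K(x,y)=\lim_{z\to y}\frac{G(x,z)}{\phi(z)}\quad(y\in\bd),\qquad \KK[T](x)=\langle T,K(x,\cdot)\rangle .$$
Our first result concerns the linear equation.
\medskip

\noindent\textbf{Proposition I.} \textit{Assume that $\mu\le\frac14$ and $s>0$.}

(i) \textit{$K$ is well defined, $K(x,\cdot)\in\DD$, and $\KK$ is injective on $\MM+B^{-s,q}$.}

(ii) \textit{$\KK$ is an isomorphism of $B^{-s,q}$ onto the space of $L$-harmonic functions in $L^q_{\de^\al}$.}

(iii) \textit{If $w\in L^q_{\de^\al}$ and $L_\mu w\in L^1_{\de^\al}$, there is a unique $T\in\XX$ such that
\begin{equation}\label{rep}
w+\GG[Lw]=\KK[T].
\end{equation}
It has a decomposition}
\begin{equation}\label{dec}
T=f+\la,\qquad \|f\|_{L^1(\bd)}\le C\|L_\mu w\|_1,\qquad\|\la\|_{-s,q}\le C\|w\|_q .
\end{equation}

We call $T$ the \emph{trace} of $w$ and write $T=\tr w$. If $0<\mu<C_H$ and $u$ is a positive moderate solution, \eqref{rep} reads $u+\GG[u^q]=\KK[T]$. By \cite[Theorem A]{MN}, $\tr u$ is then the normalized boundary trace of $u$.

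We turn to the nonlinear equation. Unless otherwise stated, constants depend only on $\Om,\mu,q$ and the choices made above. The notation $a\sim b$ means $C^{-1}a\le b\le Ca$.
\medskip

\noindent\textbf{Theorem A.} {\it Let $\mu\le\frac14$ and $q>1$. If $s\le0$ then $\UU=\{0\}$. If $s>0$ then:

\noindent{\sc i. Existence.} The map $\tr:\UU\to\XX$ is continuous and onto.

\noindent{\sc ii. Uniqueness and stability.} This map is injective if and only if $\mu\le C_H$, and in that case it is a homeomorphism.}
\medskip

In the remaining statements $s>0$ and $\mu\le C_H$, and $u_T$ denotes the element of $\UU$ with trace $T$. The next theorem locates the positive and the moderate solutions in this classification.
\medskip

\noindent\textbf{Theorem B.} {\it We have $u_{T_1}\le u_{T_2}$ if and only if $T_2-T_1\in\MM^+$. If $\mu<C_H$ and $u$ is a solution of \eqref{N}, then $|u|$ is dominated by an $L_\mu$-harmonic function if and only if $u\in\UU$ and $\tr u\in\MM$.}
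\medskip

For $\nu\in\MM^+$ we use the truncated Wolff potential
$$\WW_\rho[\nu](y)=\int_0^\rho\Big(\frac{\nu(B_t(y))}{t^{N-1-sp}}\Big)^{q-1}\frac{dt}t,\qquad 0<\rho\le\beta_0,$$
where $\beta_0=\beta_0(\Om)$ is a small constant fixed in Section 2.
\medskip

\noindent\textbf{Theorem C.} {\it {\sc i. Two-sided a-priori estimate.} If $\mu<C_H$, then
\begin{equation}\label{apriori}
\|u_T\|_q^q\sim\mathcal E(T),\qquad \|u_\nu\|_q^q\sim\int_{\bd}\min\{1,\WW_{\beta_0}[\nu]\}\,d\nu
\end{equation}
for all $T\in\XX$ and $\nu\in\XX\cap\MM^+$.

\noindent{\sc ii. Modulus of continuity.} If $\mu\le C_H$ and $\|T_1\|_{\XX},\|T_2\|_{\XX}\le M$, then
\begin{equation}\label{mod}
C_M^{-1}\|u_{T_1}-u_{T_2}\|_q^q\le\|T_1-T_2\|_{\XX}\le C_M\|u_{T_1}-u_{T_2}\|_q .
\end{equation}

\noindent{\sc iii. Optimal exponent.} Let $\mu<C_H$. If $q<q_{\mu,c}$, then $\XX=B^{-s,q}$ and the exponent $q$ on the left of \eqref{mod} can be replaced by $1$. If $q\ge q_{\mu,c}$, it cannot be replaced by any smaller number.}
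\medskip

For positive measures the stability condition can be made explicit.
\medskip

\noindent\textbf{Theorem D.} {\it Let $\mu\le C_H$, let $\nu_n\in\XX\cap\MM^+$ converge weakly to $\nu\in\MM^+$, and put
$$\mathfrak d=\lim_{\rho\to0}\limsup_{n\to\infty}\int_{\bd}\min\{1,\WW_\rho[\nu_n]\}\,d\nu_n .$$

\noindent{\sc i. Loss of mass.} The sequence $\{u_{\nu_n}\}$ is precompact for locally uniform convergence. If it converges to $u$, then $u\in\UU$, $0\le\tr u\le\nu$ and
\begin{equation}\label{loss}
\|\nu-\tr u\|_{\MM}\sim\mathfrak d .
\end{equation}

\noindent{\sc ii. Stability.} The following statements are equivalent:

{\rm(a)} $\mathfrak d=0$;

{\rm(b)} $\nu\in\XX$ and $u_{\nu_n}\to u_\nu$ locally uniformly;

{\rm(c)} $\nu\in\XX$ and $u_{\nu_n}\to u_\nu$ in $L^q_{\de^\al}$ and in $L^1(\Om;\de^{-\al_-}dx)$;

{\rm(d)} $\nu\in\XX$ and $\nu_n\to\nu$ in $\XX$.}
\medskip

\noindent\textit{Remark.} If $q<q_{\mu,c}$, then $\MM\subset\XX$ and $\WW_\rho[\nu_n]\to0$ uniformly as $\rho\to0$. This gives the existence, uniqueness and stability assertions of \cite[Theorem E]{MN}. If $q\ge q_{\mu,c}$, Theorem D applied to a constant sequence excludes Dirac measures, which is \cite[Theorem F]{MN}. We make no claim about solutions outside $L^q_{\de^\al}$.
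\medskip

The model for the space $\XX$ is the theorem of Baras and Pierre \cite{BP} and Gallou\"et and Morel \cite{GM}, by which an interior measure is an admissible datum for $-\Delta+|u|^{q-1}$ exactly when it lies in $L^1+W^{-2,q}$. The closest work on boundary data is that of Marcus and V\'eron \cite{MV1,MV2} for $\mu=0$. They described $B^{-2/q,q}$ by Poisson integrals, solved the problem with data in this space, and used test functions of the form (ground state)$\times$(lifting of a Besov function). We borrow this form of test function.

Size estimates of $K$ suffice for positive measures, but not for distributions. Our main tool is an expansion of $K(x,\cdot)$ of any order less than two, valid in $C^2$ domains for all $\mu\le\frac14$. It is proved in Section 2, together with Proposition I. Theorems A--D are proved in Section 3.

\section{The linear equation}

Put $\Om_\beta=\{x\in\Om:\de(x)<\beta\}$ and let $\mathbf n_y$ be the outer unit normal. Fix $\beta_0<1$ so small that, in $\Om_{2\beta_0}$, each $x$ has a unique nearest boundary point $\pi(x)$ and $\de$ is $C^2$ with bounded second derivatives. Let $\{D_n\}$ be an exhaustion of $\Om$ by smooth domains. We write
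$$d=N-2+2\al\ge1,\qquad k(x,y)=\de(x)^\al|x-y|^{-d},\qquad B^z=B_{\de(z)/2}(z).$$

\subsection{Some estimates of the Green kernel}

Let $y\in\bd$ and $r=|x-y|$. In $\Om_{\beta_0}$ we have $\nabla\de(x)\cdot(x-y)=\de(x)+O(r^2)$. Therefore
\begin{equation}\label{calc}
\begin{aligned}
L_\mu(\de^ar^{-b})={}&(a(a-1)+\mu)\de^{a-2}r^{-b}\\
&+b(b+2-N-2a)\de^ar^{-b-2}+O(\de^{a-1}r^{-b}).
\end{aligned}
\end{equation}
The coefficient $a(a-1)+\mu$ vanishes for $a=\al$ and equals $\al-\frac14\ge\frac14$ for $a=\al+\frac12$.

The function $Z=(\de|\log\de|)^{1/2}$ satisfies
$$L_\mu Z\le L_{1/4}Z=-(\tfrac14+o(1))(\de|\log\de|)^{-3/2}\qquad\text{as }\de\to0.$$
Extend it from a thin strip to a positive $C^2$ function in $\Om$. Then $(L_\mu-V)Z<0$ in $\Om$ for a suitable $0\le V\in C_c^\infty(\Om)$, so a potential $V$ as in the introduction exists. For $\mu<C_H$, Hardy's inequality allows $V=0$.

We shall use the maximum principle for $L$ in relatively compact subdomains, the Riesz decomposition, and the following standard consequence (see \cite{An}):
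\begin{equation}\label{P}
\text{if $Lw\ge0$ and $w\le\GG[F]$ with $0\le F\in L^1_{\de^\al}$, then $w\le0$.}
\end{equation}
Here $\GG[F]$ is locally integrable, by the symmetry of $G$ and part (i) of the next lemma.

Bounds of the following type are known, see \cite{FMT,MM}. We include a proof covering all $\mu\le\frac14$ and $N\ge2$, with barriers of the kind used in \cite{BMR}.

\begin{lemma}\label{green}
{\rm(i)} If $0\le\psi\in C_c(\Om)$ and $\psi\not\equiv0$, then $\GG[\psi]\sim\de^\al$, with constants depending on $\psi$. Moreover $\phi\sim\de^\al$ and $\GG[\de^{\al-3/2}]\le C\de^\al$.

{\rm(ii)} For all $x,z\in\Om$,
\begin{equation}\label{G}
\frac1{|B^z|}\int_{B^z}G(x,z')\,dz'\le C\frac{\de(x)^\al\de(z)^\al}{(|x-z|+\de(z))^{d}} .
\end{equation}
If $|x-z|\ge\de(z)$, the same bound holds for $G(x,z)$.
\end{lemma}

\begin{proof}
By \eqref{calc}, the functions $w_\pm=\de^\al\pm\de^{\al+1/2}$ satisfy $\pm Lw_\pm\ge c\de^{\al-3/2}$ in a thin strip $\Om_\beta$. Comparison with the Green potentials of $\psi$ in $D_n$ gives $\GG[\psi]\le Cw_-$ in the strip. Since $Z/\de^\al\to\infty$ at $\bd$, comparison also gives $cw_+\le\GG[\psi]+\ep Z$ there, for every $\ep>0$. Thus $\GG[\psi]\sim\de^\al$, and $\phi\sim\de^\al$ by Harnack's inequality.

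Put $e_y=8\de^\al r^{1/2-d}-\de^{\al+1/2}r^{-d}$. As $\de\le r$, we have $e_y\sim\de^\al r^{1/2-d}$. For small $\beta$, \eqref{calc} gives
$$-Le_y\ge(3d-2)\de^\al r^{-d-3/2}+\tfrac18\de^{\al-3/2}r^{-d},\qquad -L\big(k(\cdot,y)+e_y\big)\ge0$$
in $\Om_\beta$. Multiply $w_-$, $e_y$ and $k(\cdot,y)+e_y$ by a cutoff that vanishes outside $\Om_\beta$ and equals $1$ near $\bd$. Then add a large multiple of $\GG[\psi_1]$, where $0\le\psi_1\in C_c^\infty(\Om)$ equals $1$ wherever the cutoff differs from $1$. We obtain positive $L$-superharmonic functions $w_0,E_y,H_y$ in $\Om$ such that, uniformly in $y$,
$$w_0\sim\de^\al,\qquad E_y\sim\de^\al r^{1/2-d},\qquad H_y\sim k(\cdot,y),$$
$$-Lw_0\ge c\de^{\al-3/2},\qquad -LE_y\ge cr^{-2}E_y.$$
Since $\GG[-Lw_0]\le w_0$, (i) follows.

Let $y$ be a boundary point nearest to $z$. From $\GG[-LE_y]\le E_y$ we get $\GG[\chi_{B^z}]\le C\de(z)^2$ on $\overline{B^z}$. By the maximum principle outside this ball,
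$$\GG[\chi_{B^z}]\le C\de(z)^2\min\Big\{\frac{H_y}{H_y(z)},\frac{w_0}{w_0(z)}\Big\}\quad\text{in }\Om.$$
This is \eqref{G}. The last assertion follows from Harnack's inequality.
\end{proof}

\begin{lemma}\label{kato}
Let $w+\GG[F]=h_1-h_2$, where $F\in L^1_{\de^\al}$ and $h_1,h_2\ge0$ are $L$-harmonic. Then
$$w_++\GG[F\chi_{\{w>0\}}]\le h_1,\qquad |w|+\GG[F\sgn w]\le h_1+h_2 .$$
\end{lemma}

\begin{proof}
By Kato's inequality, $w_++\GG[F\chi_{\{w>0\}}]-h_1$ is $L$-subharmonic. It is at most $2\GG[|F|]$, so \eqref{P} gives the first inequality. Adding the same inequality for $-w$ gives the second.
\end{proof}

\subsection{Regularity of the Martin kernel}

In $\Om_{\beta_0}$ put $\BB v=\Delta v+2\al\de^{-1}\nabla\de\cdot\nabla v$. Then
\begin{equation}\label{conj}
L_\mu(\de^\al v)=\de^\al\big(\BB v+\al\de^{-1}v\,\Delta\de\big).
\end{equation}
An affine function $\ell$ is called \emph{tangential at $y\in\bd$} if $\nabla\ell\cdot\mathbf n_y=0$.

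The next lemma is proved by Caffarelli's compactness method \cite{Ca}. For related Schauder estimates for degenerate equations and for quotients of harmonic functions, see \cite{STV,DS}.

\begin{lemma}\label{reg}
Let $\ka\in(\frac12,2)$, $\ka\ne1$. There exist $C,R_0>0$ with the following property. Suppose that $y\in\bd$, $R\le R_0$, and $v\in C^2(\Om\cap B_R(y))$ satisfies
$$|v|\le1,\qquad|\BB v|\le R^{-\ka}\de^{\ka-2}.$$
Then there is an affine function $\ell$, tangential at $y$ and constant if $\ka<1$, such that $|\ell(y)|+R|\nabla\ell|\le C$ and
$$|v(x)-\ell(x)|\le C(|x-y|/R)^\ka\quad\text{in }\Om\cap B_R(y).$$
\end{lemma}

\begin{proof}
\textit{Step 1: the half space.} Write $x=(\xi,t)$ and $\xi=(\xi_1,\xi'')$. Let $|w|\le1$ and $\Delta w+2\al t^{-1}w_t=0$ in $B_1^+=B_1\cap\{t>0\}$. Since $2\al\ge1$, the function $\log(1/t)$ is a supersolution. Hence the face $t=0$ may be ignored when the maximum principle is applied to bounded functions.

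We bound the tangential derivatives by the reflection argument of \cite[Section 3.4]{GT}. Take a point of $B^+_{1-2a}$ and translate $\xi$ so that it becomes $(0,t_0)$. In the box $\{0<\xi_1<a,\ |\xi''|<a,\ |t-t_0|<a,\ t>0\}$ the function
$$a^{-2}|\xi''|^2+a^{-4}(t^2-t_0^2)^2+C_a\xi_1(2a-\xi_1)$$
is a supersolution if $C_a$ is large. It therefore dominates the modulus of the odd part of $w$ in $\xi_1$, and $|\partial_{\xi_1}w(0,t_0)|\le2aC_a$. Tangential derivatives solve the same equation, so $|\nabla_\xi w|+|\nabla^2_\xi w|\le C$ in $B^+_{1/2}$.

Now $(t^{2\al}w_t)_t=-t^{2\al}\Delta_\xi w$, so $t^{2\al}w_t$ has a limit as $t\to0$. The limit is zero, because $w$ is bounded and $2\al\ge1$. Thus $|w_t|\le Ct$. Put $m=1$ if $\ka<1$ and $m=2$ if $\ka>1$. We have found an affine function $\ell$ of $\xi$, constant if $m=1$, with
\begin{equation}\label{flat}
|\ell(0)|+|\nabla\ell|\le C_0,\qquad |w-\ell|\le C_0|x|^m\quad\text{in }B^+_{1/2}.
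\end{equation}

\textit{Step 2: improvement at one scale.} Fix $\theta<\frac14$ with $C_0(2\theta)^m\le\theta^\ka/4$. We claim that the following holds for small $\ep$ and $R_0$. If $r\le R_0$ and
\begin{equation}\label{small}
|w|\le1,\qquad|\BB w|\le\ep r^{-1/2}\de^{-3/2}\quad\text{in }\Om\cap B_r(y),
\end{equation}
then $|w-\ell|\le\theta^\ka$ in $\Om\cap B_{\theta r}(y)$, for some $\ell$ tangential at $y$, constant if $\ka<1$, with $|\ell(y)|+r|\nabla\ell|\le C_0$.

Otherwise there are counterexamples $w_j$ with $\ep_j,r_j\to0$. Rescale and rotate so that $y=0$, $r=1$ and the inner normal is the $t$-axis. The rescaled distances satisfy $\de_j-t\to0$ in $C^2$. By interior estimates, a subsequence of $\{w_j\}$ converges locally uniformly in $B_1^+$ to a function $w$ as in Step 1. Let $\ell$ be given by \eqref{flat}. For fixed $\tau>0$ and large $j$,
$$|w_j-\ell|\le\theta^\ka/2\quad\text{in }B_{2\theta}\cap\{\de_j\ge\tau\}.$$

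Fix $a\le\theta$ with $C_0a\le\theta^\ka/4$. Let $x^*\in B_\theta$ be a point of the rescaled domain with $\de_j(x^*)<\tau$. In the part $Q$ of the domain where $|x-x^*|<a$ and $\de_j<\tau$, consider
$$Y=\tfrac34\theta^\ka+(1+C_0)a^{-2}|x-x^*|^2+\tau^{1/2}-\de_j^{1/2}+\ep'\log(1/\de_j),\qquad0<\ep'<1.$$
If $\tau$ is small, depending only on $a$ and the fixed constants, then
$$\BB Y\le-\tfrac14\de_j^{-3/2}+C_a\de_j^{-1}\le-\tfrac18\de_j^{-3/2}\quad\text{in }Q.$$
Also $Y\ge|w_j-\ell(x^*)|$ on $\partial Q\cap\{\de_j>0\}$, and $Y\to\infty$ as $\de_j\to0$. Apply the maximum principle and let $\ep'\to0$. This gives
$$|w_j(x^*)-\ell(x^*)|\le\tfrac34\theta^\ka+\tau^{1/2}\le\theta^\ka$$
for small $\tau$ and large $j$. So $w_j$ is not a counterexample, and the claim is proved.

\textit{Step 3: iteration.} Put $r_j=\theta^jR$, $A=2/\ep$ and $\ell_0=0$. We construct tangential functions $\ell_j$, constant if $\ka<1$, such that $|v-\ell_j|\le A\theta^{j\ka}$ in $\Om\cap B_{r_j}(y)$ and
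$$|(\ell_{j+1}-\ell_j)(y)|+r_j|\nabla(\ell_{j+1}-\ell_j)|\le C_0A\theta^{j\ka}.$$
Suppose that $\ell_0,\dots,\ell_j$ have been found. Then $|\nabla\ell_j|\le CA/R$, with $C$ independent of $j$. As $\ell_j$ is tangential, $|\BB\ell_j|\le CAr_j/(R\de)$ in $\Om\cap B_{r_j}(y)$. Since $\de\le r_j$ there, the function $w=(v-\ell_j)/(A\theta^{j\ka})$ satisfies
$$|\BB w|\le\big(A^{-1}+CR\,\theta^{j(2-\ka)}\big)r_j^{-1/2}\de^{-3/2}.$$
Thus \eqref{small} holds if $CR_0\le\ep/2$, and Step 2 provides $\ell_{j+1}$. The limit of the $\ell_j$ has the required properties.
\end{proof}

In the rest of this section we assume $s>0$ and fix
$$\ka\in(\max\{1,s\},2).$$
By \eqref{s}, the inequality $\ka>s$ means that $\de^{\ka-2}\in L^p_{\de^\al}$.

\begin{proposition}\label{quot}
Near $\bd$ we have
\begin{equation}\label{drift}
L_\mu(\phi v)=\phi\,(\BB v+2\mathbf b\cdot\nabla v),\qquad|\mathbf b|\le C\de^{\ka/2-1}\le C\de^{\ka-2}.
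\end{equation}
Moreover, let $R$ be small, $y\in\bd$, and suppose that $L_\mu\zeta=0$ and $|\zeta|\le\de^\al$ in $\Om\cap B_R(y)$. Then there is an affine $\ell$, tangential at $y$, such that $|\ell(y)|+R|\nabla\ell|\le C$ and
$$|\zeta/\phi-\ell|\le C(|x-y|/R)^\ka\quad\text{in }\Om\cap B_{R/4}(y).$$
\end{proposition}

\begin{proof}
By \eqref{conj}, $v_0=\zeta/\de^\al$ satisfies $|\BB v_0|\le C/\de$. Given $x\in\Om\cap B_{R/4}(y)$, apply Lemma \ref{reg} with exponent $\ka/2$ in $B_{R/2}(\pi(x))$. The oscillation of $v_0$ in $B^x$ is at most $C(\de(x)/R)^{\ka/2}$. The interior gradient estimate gives
$$|\nabla v_0|\le CR^{-\ka/2}\de^{\ka/2-1}\quad\text{in }\Om\cap B_{R/4}(y).$$
Applied to $\phi$ with a fixed $R$, this proves \eqref{drift} with $\mathbf b=\nabla\log(\phi/\de^\al)$. Consequently $v=\zeta/\phi$ satisfies the same gradient bound as $v_0$, and
$$|\BB v|=2|\mathbf b\cdot\nabla v|\le CR^{-\ka}\de^{\ka-2}.$$
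It remains to apply Lemma \ref{reg} with exponent $\ka$.
\end{proof}

By Lemma \ref{green}(ii), the proposition applies to $G(x,\cdot)/(Ck(x,y))$ with $R=c|x-y|$. Hence $G(x,\cdot)/\phi$ extends continuously to $\bd$, and $K(\cdot,y)$ is a nonnegative $L$-harmonic function. Furthermore $H=K$ satisfies, for some vectors $\mathbf a(x,y)$,
\begin{equation}\label{mol}
\begin{gathered}
|H(x,y)|+|x-y|\,|\mathbf a(x,y)|\le Ck(x,y),\\
|H(x,y')-H(x,y)-\mathbf a(x,y)\cdot(y'-y)|\le Ck(x,y)\Big(\frac{|y'-y|}{|x-y|}\Big)^{\ka},
\end{gathered}
\end{equation}
whenever $y,y'\in\bd$ and $|y'-y|\le c|x-y|$. By Taylor's formula, $H=k$ also satisfies \eqref{mol}. We put $\BS[T](x)=\langle T,k(x,\cdot)\rangle$.

\subsection{The action of the Martin kernel on Besov spaces}

Fix finitely many graph parametrizations $\Phi_i$ of $\bd$ and a subordinate $C^2$ partition of unity $\{\vartheta_i\}$. Put $\eta_i=(\vartheta_i\eta)\circ\Phi_i$, extended by zero to $\mathbb R^{N-1}$, and $\Delta_h^2\eta_i=\eta_i(\cdot+h)+\eta_i(\cdot-h)-2\eta_i$. For a small fixed $h_0$, the norm of $B^{s,p}$ is given by
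$$\|\eta\|_{B^{s,p}}^p=\sum_i\Big(\|\eta_i\|^p_{L^p}+\int_{|h|<h_0}\frac{\|\Delta^2_h\eta_i\|_{L^p}^p}{|h|^{N-1+sp}}\,dh\Big).$$
As $0<s<2$, the space does not depend on these choices, and mollification shows that $C^2(\bd)$ is dense in $\DD$. We write $\eta\in C^\ka$ if $\eta$ is continuous and $|\Delta_h^2\eta_i|\le C|h|^\ka$ for all $i$. Then $C^2(\bd)\subset C^\ka\subset\DD$.

Let $H$ be $K$ or $k$. By \eqref{mol}, $H(x,\cdot)\in C^\ka$, locally uniformly in $x$. By dominated convergence and equicontinuity, $x\mapsto H(x,\cdot)$ is continuous with values in $\DD$. Therefore pairing with $T\in\MM+B^{-s,q}$ commutes with integration over compact sets of $x$. In particular $\KK[T]$ is $L$-harmonic.

\begin{lemma}\label{synth}
Let $H$ be $K$ or $k$. For bounded $\psi$ with compact support in $\Om$ put $H^*\psi=\int_\Om H(x,\cdot)\psi(x)\de^\al dx$. Then $\|H^*\psi\|_{B^{s,p}}\le C\|\psi\|_p$. Consequently
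\begin{equation}\label{KB}
\|\KK[\la]\|_q+\|\BS[\la]\|_q\le C\|\la\|_{-s,q}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m_t(x,y)=k(x,y)\min\{1,(t/|x-y|)^\ka\}$. For $\eta=H(x,\cdot)$, wherever the left side is not zero,
$$|\Delta_h^2\eta_i(\xi)|\le C\sum_{j=-1}^1m_{|h|}\big(x,\Phi_i(\xi+jh)\big).$$
If $|h|\le c|x-\Phi_i(\xi)|$ this follows from \eqref{mol}, since $\Phi_i$ and $\vartheta_i$ are $C^2$. Otherwise the three points lie within $C|h|$ of $x$, and it follows from $|H|\le Ck$. Also $m_t=k$ for large $t$. So it suffices to show that $I_t=\int_\Om m_t(x,\cdot)|\psi|\de^\al dx$ satisfies
\begin{equation}\label{It}
\int_0^\infty\big(t^{-s}\|I_t\|_{L^p(\bd)}\big)^p\frac{dt}t\le C\|\psi\|_p^p .
\end{equation}

For dyadic $\tau$ let $A_\tau=\{\tau/2<\de\le\tau\}$. For $x\in A_\tau$ and $y\in\bd$, both $\int_{\bd}m_t(x,\cdot)dS$ and $\tau^{-1}\int_{A_\tau}m_t(\cdot,y)dx$ are at most
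$$C\tau^\al\int_{\tau/4}^\infty r^{-2\al}\min\{1,(t/r)^\ka\}\,dr\le C\tau^{1-\al}\omega(t/\tau).$$
Here $\omega(a)=a^\ka$ for $a\le1$ and $\omega(a)=1+\log a$ for $a\ge1$, and we used $2\al\ge1$. Schur's test and \eqref{s} give
$$t^{-s}\|I_t\|_{L^p(\bd)}\le C\sum_\tau(t/\tau)^{-s}\omega(t/\tau)\,\|\psi\chi_{A_\tau}\|_p .$$
Since $0<s<\ka$, Young's inequality for convolutions yields \eqref{It}. Estimate \eqref{KB} follows by duality.
\end{proof}

\subsection{Test functions}

We use the classical lifting by mollification (see \cite{MR}), in coordinates adapted to the normal direction.

\begin{lemma}\label{ext}
There is an operator $E\eta(x)=\int_{\bd}e(x,y)\eta(y)dS_y$, with $e\ge0$ and $\sup_x\int_{\bd}e(x,y)dS_y<\infty$, that has the following properties. If $\eta\in\DD$, then $E\eta\in C^2(\Om)\cap C(\overline\Om)$, $E\eta=\eta$ on $\bd$, and
\begin{equation}\label{E1}
\|E\eta\|_p+\|\de^{-\al}L_\mu(\phi E\eta)\|_p\le C\|\eta\|_{B^{s,p}}.
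\end{equation}
If $\eta\in C^\ka$, then near $\bd$
\begin{equation}\label{E2}
L_\mu(\phi E\eta)=O(\de^{\al+\ka-2}),\qquad E\eta=\eta\circ\pi+O(\de^\ka).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho^0\ge0$ be an even mollifier on $\mathbb R^{N-1}$ supported in $B_{1/2}$. Put $\varrho=\varrho^0*\varrho^0$ and $\varrho_t=t^{1-N}\varrho(\cdot/t)$. Define
$$\Psi_i(\xi,t)=\Phi_i(\xi)-t\,\big(\varrho_t*(\mathbf n\circ\Phi_i)\big)(\xi).$$
Since $\mathbf n\circ\Phi_i$ is $C^1$, the map $\Psi_i$ is $C^2$ for $t>0$, with bounded second derivatives. For a small $t_0\le h_0$ it is a bi-Lipschitz chart of $\overline\Om$ on $\{0\le t\le t_0\}$, near the support of $\vartheta_i$. Moreover
\begin{equation}\label{chart}
\de\circ\Psi_i\sim t,\qquad\partial_t\Psi_i=(\nabla\de)\circ\Psi_i+O(t).
\end{equation}
Let $U_i(\cdot,t)=\varrho_t*\eta_i$ and $E\eta=\sum_i(\chi(t)U_i)\circ\Psi_i^{-1}$, where the cutoff $\chi$ equals $1$ near $0$ and is supported in $[0,t_0)$. Only \eqref{E1} and \eqref{E2} require proof.

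The kernels $\partial_t\varrho_t$, $\partial_t^2\varrho_t$, $\nabla_\xi^2\varrho_t$ and $\partial_t\varrho^0_t$ are even and have integral zero, and $\nabla_\xi\partial_t\varrho_t=2\nabla_\xi\varrho^0_t*\partial_t\varrho^0_t$. Hence, for $r=p$ and $r=\infty$,
\begin{equation}\label{U}
\|\nabla^2U_i(\cdot,t)\|_{L^r}+\frac1t\|\partial_tU_i(\cdot,t)\|_{L^r}\le\frac C{t^{N+1}}\int_{|h|<t}\|\Delta_h^2\eta_i\|_{L^r}\,dh .
\end{equation}
By \eqref{drift} and \eqref{chart}, the contribution of the $i$-th chart to $\de^{-\al}|L_\mu(\phi E\eta)|$ is at most
\begin{equation}\label{four}
C\big(|\nabla^2U_i|+t^{-1}|\partial_tU_i|+t^{\ka-2}|\nabla U_i|+|U_i|\big).
\end{equation}
Since $\al-2p=-1-sp$, \eqref{U} and Jensen's inequality bound the first two terms in $L^p(t^\al d\xi\,dt)$ by $C\|\eta\|_{B^{s,p}}$. The bound for the last term is obvious. For the third, put $\gamma=\al+(\ka-2)p$, so that $\gamma>-1$ and $\gamma+p\ge\al$. Then apply to $F=\nabla U_i(\xi,\cdot)$ the Hardy inequality
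$$\int_0^{t_0}|F|^pt^\gamma dt\le C\int_0^{t_0}|F'|^pt^{\gamma+p}dt+C|F(t_0)|^p .$$
This proves \eqref{E1}.

If $\eta\in C^\ka$, the right side of \eqref{U} with $r=\infty$ is $O(t^{\ka-2})$. As $\ka>1$, $\nabla U_i$ is bounded, and \eqref{four} gives the first part of \eqref{E2}. By \eqref{chart}, $\nabla\de\cdot\nabla E\eta=O(\de^{\ka-1})$. Integration along the normals gives the second part.
\end{proof}

\subsection{The trace}\

\noindent\textbf{Proof of Proposition I.} (i) It remains to prove injectivity. Let $\eta\in C^2(\bd)$, $\zeta=\phi E\eta$ and $\psi=-\de^{-\al}L\zeta$. By \eqref{E2}, $\psi=O(\de^{\ka-2})$, so $\psi\in L^p_{\de^\al}$. By \eqref{P} and Lemma \ref{green}(i), $\zeta=\GG[\psi\de^\al]$. Put $\psi_\beta=\psi\chi_{\{\de\ge\beta\}}$. Then
$$|\zeta-\GG[\psi_\beta\de^\al]|\le C\beta^{1/2}\GG[\de^{\al-3/2}]\le C\beta^{1/2}\phi .$$
Dividing by $\phi$ and passing to the boundary, we see that $K^*\psi_\beta\to\eta$ uniformly as $\beta\to0$. By Lemma \ref{synth} the convergence also holds in $B^{s,p}$. Thus, for $T\in\MM+B^{-s,q}$,
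$$\langle T,\eta\rangle=\lim_{\beta\to0}\int_\Om\KK[T]\psi_\beta\de^\al dx,$$
and $\KK[T]=0$ implies $T=0$.

(iii) Uniqueness follows from (i). Define $T$ by
\begin{equation}\label{tr}
\langle T,\eta\rangle=\int_\Om\phi E\eta\,L_\mu w\,dx-\int_\Om w\,L_\mu(\phi E\eta)\,dx,\qquad\eta\in\DD .
\end{equation}
The first term is integration against $f=\int_\Om e(x,\cdot)\phi L_\mu w\,dx$. The second is estimated by \eqref{E1}. This gives \eqref{dec}. The right side of \eqref{tr} does not change if $L_\mu$ is replaced by $L$.

To prove \eqref{rep}, let $\psi\in C_c^\infty(\Om)$ and $\eta=\int_\Om K(x,\cdot)\psi(x)dx$. Then $\eta\in C^\ka$, and $\eta$ is the boundary value of $\GG[\psi]/\phi$. A tangential affine function is constant on the normal, so Proposition \ref{quot} gives $\GG[\psi]/\phi=\eta\circ\pi+O(\de^\ka)$. Put $\zeta=\GG[\psi]-\phi E\eta$. By \eqref{E2} and interior estimates,
$$\zeta=O(\de^{\al+\ka}),\qquad L\zeta=O(\de^{\al+\ka-2}),\qquad\nabla\zeta=O(\de^{\al+\ka-1}).$$
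Let $\chi_\beta$ be a smooth function of $\de/\beta$ equal to $0$ for $\de\le\beta$ and to $1$ for $\de\ge2\beta$. Then $|L(\chi_\beta\zeta)|\le C\de^{\al+\ka-2}$ uniformly in $\beta$, and $|w|\de^{\al+\ka-2}$ is integrable. Letting $\beta\to0$ in $\int\chi_\beta\zeta Lw=\int wL(\chi_\beta\zeta)$, we obtain $\int\zeta Lw=\int wL\zeta$. Hence $\phi E\eta$ can be replaced by $\GG[\psi]$ in \eqref{tr}, and
$$\int_\Om\psi\,\KK[T]\,dx=\langle T,\eta\rangle=\int_\Om\psi\,(w+\GG[Lw])\,dx .$$

(ii) One direction is \eqref{KB}. Conversely, let $w\in L^q_{\de^\al}$ and $Lw=0$. Then $w=\KK[T]$ by (iii). Formula \eqref{tr}, written with $L$, and \eqref{E1} give $\|T\|_{-s,q}\le C\|w\|_q$. \qed
\medskip

By parts (i) and (ii), every $\la\in\MM^+$ with $\BS[\la]\in L^q_{\de^\al}$ belongs to $B^{-s,q}$, and
\begin{equation}\label{posB}
\|\la\|_{-s,q}\le C\|\KK[\la]\|_q\le C\|\BS[\la]\|_q .
\end{equation}

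We also need Martin's representation, which follows here by the usual argument.

\begin{lemma}\label{martin}
Every nonnegative $L$-harmonic function $h$ equals $\KK[\nu]$ for some $\nu\in\MM^+$.
\end{lemma}

\begin{proof}
Take $\psi$ as in Lemma \ref{green}(i). The function $\min\{h,n\GG[\psi]\}$ is the Green potential of a measure $\tau_n\ge0$, and $\int\GG[\psi]d\tau_n\le\int\psi h\,dx$. For large $n$ it equals $h$ near any given compact set. So a subsequence of $\{\phi\tau_n\}$ converges weakly in $\overline\Om$ to some $\nu\in\MM^+$. Since $G(x,\cdot)/\phi$ is continuous up to $\bd$, we get $h=\KK[\nu]$.
\end{proof}

\subsection{Estimates related to the Wolff potential}

By \eqref{s},
$$\WW_\rho[\nu](y)=\int_0^\rho\big(t^{\al-d}\nu(B_t(y))\big)^{q-1}t\,dt .$$
Part (ii) of the next lemma is a form of the inequality of Hedberg and Wolff \cite{HW}.

\begin{lemma}\label{wolff}
Let $0<\rho\le\beta_0$. The following hold with $C$ independent of $\rho$.

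{\rm(i)} If $\nu\in\MM^+$ and $\nu=\sigma+\la$ with $\sigma\in\MM$, $\la\in B^{-s,q}$, then
$$\int_{\bd}\min\{1,\WW_\rho[\nu]\}\,d\nu\le C\|\sigma\|_\MM+C\int_{\Om_{2\rho}}|\BS[\la]|^q\de^\al dx .$$

{\rm(ii)} If $\la\in\MM^+$, then $\BS[\la]\le S_1+C\rho^{-d}\|\la\|_\MM\,\de^\al$, where
$$\|S_1\|_q^q\le C\int_{\bd}\WW_\rho[\la]\,d\la .$$
\end{lemma}

\begin{proof}
(i) Let $\Gamma(y)=\{x\in\Om:|x-y|<3\de(x)\}$. For $x\in\Gamma(y)$ and $y'\in\bd$ we have $|x-y'|\sim\de(x)+|y-y'|$. Hence, for $\tau\in\MM^+$,
$$\BS[\tau](x)\sim\de(x)^\al\int_0^\infty\tau(B_t(y))(\de(x)+t)^{-d-1}dt .$$
Let $F$ be the set of $y\in\bd$ such that $|\sigma|(B_t(y))\le c_1\nu(B_t(y))$ for all $t>0$. If $c_1$ is a small constant and $y\in F$, then $\BS[|\sigma|]\le\frac12\BS[\nu]$ in $\Gamma(y)$. Therefore
\begin{equation}\label{cone}
\BS[\nu]\le2|\BS[\la]|\quad\text{in }\bigcup_{y\in F}\Gamma(y).
\end{equation}
By Besicovitch's covering theorem, $\nu(\bd\setminus F)\le C\|\sigma\|_\MM$.

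For $t\le\rho$ the ball $B_{t/2}(y-t\mathbf n_y)$ lies in $\Gamma(y)\cap\Om_{2\rho}$, and $\BS[\nu]\ge ct^{\al-d}\nu(B_t(y))$ in this ball. Thus
$$\WW_\rho[\nu](y)\le C\int_{\Gamma(y)\cap\Om_{2\rho}}\BS[\nu]^{q-1}\de^{2-N}dx .$$
Integrate over $F$ with respect to $\nu$. The assertion follows from Fubini's theorem, \eqref{cone} and the inequality
$$\de(x)^{2-N}\nu(B_{3\de(x)}(x))\le C\de(x)^\al\,\BS[\nu](x).$$

(ii) We have
$$\BS[\la](x)=d\int_{\de(x)}^\infty\Big(\frac{\de(x)}t\Big)^\al t^{\al-d}\la(B_t(x))\frac{dt}t .$$
The range $t>\rho/2$ contributes at most $C\rho^{-d}\|\la\|_\MM\de^\al$. Let $S_1$ be the rest. By Jensen's inequality for the finite measure $(\de/t)^\al dt/t$ on $(\de,\infty)$,
$$S_1(x)^q\de(x)^\al\le C\int_0^{\rho/2}t^\al\big(t^{\al-d}\la(B_t(x))\big)^q\frac{dt}t .$$
Now integrate in $x$, using $N+2\al-d=2$ and
\[
\int_\Om\la(B_t(x))^qdx\le Ct^N\int_{\bd}\la(B_{2t}(y))^{q-1}d\la(y).\qedhere
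\]
\end{proof}

\section{The nonlinear equation}

Put $g(t)=|t|^{q-1}t$. We shall use the elementary inequalities
\begin{equation}\label{g}
2^{1-q}|a-b|^q\le|g(a)-g(b)|\le q(|a|+|b|)^{q-1}|a-b| .
\end{equation}
If $u\in L^q_{loc}(\Om)$ solves \eqref{N} in the sense of distributions, then $|u|$ is $L_\mu$-subharmonic. So $u$ is locally bounded and belongs to $C^2(\Om)$. Thus, for $s>0$, a function $u\in L^q_{\de^\al}$ is an element of $\UU$ with trace $T$ if and only if
\begin{equation}\label{int}
u+\GG[g(u)-Vu]=\KK[T].
\end{equation}
In the next two lemmas $s>0$.

\begin{lemma}\label{exist}
For every $T\in\XX$ and $F\in L^1_{\de^\al}$ there is a unique $u\in L^q_{\de^\al}$ such that $u+\GG[g(u)]=\KK[T]+\GG[F]$. If $u'$ corresponds to $(T',F')$ and $T-T'\in L^1(\bd)$, then
\begin{equation}\label{contr}
\|g(u)-g(u')\|_1\le C\big(\|T-T'\|_{L^1(\bd)}+\|F-F'\|_1\big).
\end{equation}
\end{lemma}

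\begin{proof}
By Lemma \ref{kato},
$$\GG[|g(u)-g(u')|]\le\KK[|T-T'|]+\GG[|F-F'|].$$
Integration against a fixed $\psi$ as in Lemma \ref{green}(i) gives \eqref{contr}, and hence uniqueness.

Write $T=f+\la$ and keep $\la$ fixed. By \eqref{contr} and \eqref{g}, the pairs $(f,F)$ for which a solution exists form a closed subset of $L^1(\bd)\times L^1_{\de^\al}$. Since $g(\KK[\la])\in L^1_{\de^\al}$, we may therefore assume that $f$ is bounded and $F=g(\KK[\la])+F_0$ with $F_0\in C_c^\infty(\Om)$.

The functions $\KK[\la]\pm(\KK[|f|]+\GG[|F_0|])$ are then a supersolution and a subsolution of $-Lu+g(u)=F$. They belong to $L^q_{\de^\al}$ by \eqref{KB}, because $L^\infty(\bd)\subset B^{-s,q}$. Between them there is a solution $u_n$ in $D_n$ with $u_n=\KK[T]$ on $\partial D_n$. It satisfies
$$u_n+\GG^{D_n}[g(u_n)]=\KK[T]+\GG^{D_n}[F],$$
where $\GG^{D_n}$ is the Green operator of $L$ in $D_n$. A subsequence converges locally uniformly, and we pass to the limit by dominated convergence.
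\end{proof}

\begin{lemma}\label{main}
Assume that $\mu\le C_H$. Let $u_1,u_2\in\UU$ and $\tr u_1-\tr u_2=\sigma+\la$, where $\sigma\in\MM$ and $\la\in B^{-s,q}$. Then
\begin{equation}\label{est}
\|g(u_1)-g(u_2)\|_1\le C\Big(\|\sigma\|_\MM+\|\la\|_{-s,q}^q+\big(\|u_2\|_q^{q-1}+\sup V\big)\|\la\|_{-s,q}\Big).
\end{equation}
If $\la=0$ and $\sigma\le0$, then $u_1\le u_2$.
\end{lemma}

\begin{proof}
There exists $\psi_0\in C_c(\Om)$, $\psi_0\not\equiv0$, such that
\begin{equation}\label{psi0}
\psi_0\ge V\varphi\ge0,\qquad\varphi:=\GG[\psi_0].
\end{equation}
This is obvious if $V=0$. If $\mu=C_H$, let $\varphi_n$ be the first Dirichlet eigenfunction of $-L\varphi_n=\Lambda_nV\varphi_n$ in $D_n$, with $\varphi_n(x_0)=1$. The sequence $\{\Lambda_n\}$ decreases, and $\Lambda_n\ge1$ by Hardy's inequality. By Harnack's inequality we can pass to the limit along a subsequence in $\varphi_n=\Lambda_n\GG^{D_n}[V\varphi_n]$. We obtain $\varphi=\Lambda\GG[V\varphi]>0$ with $\Lambda\ge1$, and take $\psi_0=\Lambda V\varphi$.

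Put $h=\KK[\la]$ and $w=u_1-u_2-h$. By \eqref{int},
$$w+\GG[g(u_1)-g(u_2)-V(w+h)]=\KK[\sigma].$$
Since $w$ has the sign of $g(u_1)-g(u_2+h)$,
$$(g(u_1)-g(u_2))\sgn w\ge|g(u_1)-g(u_2)|-2|g(u_2+h)-g(u_2)| .$$
Apply Lemma \ref{kato} and integrate against $\psi_0$. By \eqref{psi0}, the term $\int V|w|\varphi$ is absorbed by $\int|w|\psi_0$. We get
$$\int_\Om|g(u_1)-g(u_2)|\varphi\,dx\le C\|\sigma\|_\MM+\int_\Om\big(2|g(u_2+h)-g(u_2)|+V|h|\big)\varphi\,dx .$$
As $\varphi\sim\de^\al$, \eqref{est} follows from \eqref{g}, H\"older's inequality and \eqref{KB}.

If $\la=0$ and $\sigma\le0$, the first inequality of Lemma \ref{kato} gives in the same way $\int(g(u_1)-g(u_2))_+\varphi\,dx\le0$.
\end{proof}

\noindent\textbf{Proof of Theorem A.} Suppose first that $s\le0$. Then $\mu<0$ and $V=0$. Let $u\in\UU$, let $\psi\in C_c^\infty(\Om)$ be as in Lemma \ref{green}(i), and let $\chi_\beta$ be the cutoff used in the proof of Proposition I. By interior estimates $|\nabla\GG[\psi]|\le C\de^{\al-1}$. Testing the inequality $L_\mu|u|\ge|u|^q$ with $\chi_\beta\GG[\psi]$, we obtain
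$$\int_\Om|u|^q\chi_\beta\GG[\psi]\,dx\le C\int_{\{\beta<\de<2\beta\}}|u|\de^{\al-2}dx\le C\beta^{-s}\|u\chi_{\Om_{2\beta}}\|_q .$$
The right side tends to zero with $\beta$, so $u=0$.

Now let $s>0$. For $u_1,u_2\in\UU$, \eqref{dec} and \eqref{g} give
\begin{equation}\label{lip}
\|\tr u_1-\tr u_2\|_{\XX}\le C\big(1+\|u_1\|_q+\|u_2\|_q\big)^{q-1}\|u_1-u_2\|_q .
\end{equation}
Thus $\tr$ is continuous.

\textit{Existence.} Let $T\in\XX$. If $V=0$, Lemma \ref{exist} gives a solution of \eqref{int}. Otherwise choose $D=D_n$ containing the support of $V$. For $v\in L^1(D)$ let $u(v)$ be the function given by Lemma \ref{exist} for $F=Vv$. By \eqref{contr} and \eqref{g}, the map $v\mapsto u(v)|_D$ is continuous in $L^1(D)$ and
$$\|u(v)\|_q^q\le C_T+C\|v\|_{L^1(D)}.$$
As $q>1$, it maps a large ball into itself. It is compact, since $u(v)$ and $\Delta u(v)$ remain bounded in $L^1_{loc}(\Om)$. Schauder's theorem provides a fixed point, which yields a solution of \eqref{int}.

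\textit{Uniqueness and stability.} If $\mu\le C_H$, then \eqref{est} and \eqref{g} show that $\tr$ is injective and has a continuous inverse.

If $\mu>C_H$, there is a nonzero solution with zero trace, as observed in \cite{BMR,MM}. Indeed, for large $n$ the first Dirichlet eigenvalue of $-L_\mu$ in $D_n$ is negative. A small multiple of the positive eigenfunction, extended by zero, is a subsolution of \eqref{N}. Since $L_\mu\phi$ has compact support, $M\phi$ is a larger supersolution when $M$ is large. Hence there is a solution $u\not\equiv0$ with $0\le u\le M\phi$. It belongs to $\UU$, and $u+\GG[Lu]=0$ by \eqref{P}. Thus $\tr u=0$. \qed
\medskip

\noindent\textbf{Proof of Theorem B.} If $T_2-T_1\in\MM^+$, then $u_{T_1}\le u_{T_2}$ by Lemma \ref{main}. Conversely, let $w=u_{T_2}-u_{T_1}\ge0$. Then $\KK[T_2-T_1]\ge-\GG[|Lw|]$, so $\KK[T_2-T_1]\ge0$ by \eqref{P}. Lemma \ref{martin} and the injectivity of $\KK$ give $T_2-T_1\in\MM^+$.

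Let $\mu<C_H$. If $u\in\UU$ and $\tr u=\nu\in\MM$, then $|u|\le\KK[|\nu|]$ by Lemma \ref{kato}. Conversely, suppose that $|u|\le h$ with $h$ an $L_\mu$-harmonic function. Then $-L_\mu(h-|u|)\ge|u|^q$, so $|u|+\GG[|u|^q]\le h$. Hence $u\in\UU$ and $|\KK[\tr u]|\le h$. Applying Lemma \ref{martin} to $h$ and to $h-\KK[\tr u]$, we find that $\tr u\in\MM$. \qed
\medskip

\noindent\textbf{Proof of Theorem C.} \textit{A-priori estimate.} Here $V=0$. The inequality $\|u_T\|_q^q\le C\mathcal E(T)$ is \eqref{est} with $u_2=0$, and the reverse inequality follows from \eqref{dec}.

For $\nu\in\XX\cap\MM^+$ put $J=\int\min\{1,\WW_{\beta_0}[\nu]\}d\nu$. By Lemma \ref{wolff}(i) and \eqref{KB}, $J\le C\mathcal E(\nu)$. Conversely, let $\la$ be the restriction of $\nu$ to $\{\WW_{\beta_0}[\nu]\le1\}$. Then
$$\|\nu-\la\|_\MM+\int_{\bd}\WW_{\beta_0}[\la]\,d\la\le J .$$
Split $\bd$ into a fixed number of sets of diameter less than $\beta_0/2$. One of them has $\la$-measure at least $c\|\la\|_\MM$, and therefore $\|\la\|_\MM^q\le C\int\WW_{\beta_0}[\la]d\la$. By Lemma \ref{wolff}(ii) and \eqref{posB}, $\|\la\|^q_{-s,q}\le CJ$. Now \eqref{est}, with $u_2=0$ and $\sigma=\nu-\la$, gives $\|u_\nu\|_q^q\le CJ$.

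\textit{Modulus of continuity.} By \eqref{est} with $u_2=0$, $\|u_{T_i}\|_q\le C_M$. Using \eqref{est} again,
\begin{equation}\label{glip}
\|g(u_{T_1})-g(u_{T_2})\|_1\le C_M\|T_1-T_2\|_{\XX}.
\end{equation}
Together with \eqref{g} and \eqref{lip}, this proves \eqref{mod}.

\textit{Optimal exponent.} Let $q<q_{\mu,c}$, that is, $q(d-\al)<N+\al$. Then
\begin{equation}\label{sub}
\sup_{x\in\overline\Om}\int_\Om\Big(\frac{\de(z)^\al}{(|x-z|+\de(z))^d}\Big)^q\de(z)^\al dz<\infty .
\end{equation}
By Minkowski's inequality and \eqref{posB}, $\MM$ embeds continuously in $B^{-s,q}$. So $\XX=B^{-s,q}$, with equivalent norms. Put $w=u_{T_1}-u_{T_2}$ and $F=g(u_{T_1})-g(u_{T_2})$. Since $|w|$ is $L_\mu$-subharmonic,
$$|w(z)|\le\frac C{|B^z|}\int_{B^z}|w|\,dx\le\frac C{|B^z|}\int_{B^z}\big(|\KK[T_1-T_2]|+\GG[|F|]\big)dx .$$
Averaging over $B^z$ is bounded in $L^q_{\de^\al}$. Hence \eqref{KB}, \eqref{G} and \eqref{sub} give
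$$\|w\|_q\le C\big(\|T_1-T_2\|_{\XX}+\|F\|_1\big),$$
and the Lipschitz estimate follows from \eqref{glip}.

Let $q\ge q_{\mu,c}$, so that $sp\le N-1$. Given $\ep\in(0,1)$, let $\nu$ be the multiple of surface measure on $\bd\cap B_r(y)$, $y\in\bd$, with total mass $\ep$. On this set
$$\WW_{\beta_0}[\nu]\ge\ep^{q-1}\log\frac{\beta_0}{2r}\ge1$$
if $r$ is small. By \eqref{apriori}, $\|u_\nu\|_q^q\ge c\ep$, while $\|\nu\|_{\XX}\le\ep$. Letting $\ep\to0$ shows that the exponent $q$ cannot be lowered. \qed
\medskip

\noindent\textbf{Proof of Theorem D.} Put $u_n=u_{\nu_n}$ and
$$J_n(\rho)=\int_{\bd}\min\{1,\WW_\rho[\nu_n]\}\,d\nu_n .$$
By Lemma \ref{main}, $u_n\ge0$ and $\|u_n\|_q^q\le C\|\nu_n\|_\MM$. The $u_n$ are $L_\mu$-subharmonic, hence locally uniformly bounded, and precompactness follows from interior estimates.

Assume that $u_n\to u$ locally uniformly. Then $0\le u\in\UU$, and $u_n\to u$ weakly in $L^q_{\de^\al}$. By Theorem B, $\tr u\in\MM^+$. Every weak limit point of the measures $u_n^q\phi\,dx$ on $\overline\Om$ has the form $u^q\phi\,dx+\sigma$ with $\sigma\in\MM^+$. Passing to the limit in \eqref{tr} gives $\nu=\tr u+\sigma$. Thus $\sigma$ is the same for all limit points, $\tr u\le\nu$, and
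\begin{equation}\label{m}
m:=\|\nu-\tr u\|_\MM=\lim_{\beta\to0}\limsup_{n\to\infty}\int_{\Om_\beta}u_n^q\phi\,dx .
\end{equation}

We first show that $\mathfrak d\le Cm$. By \eqref{m} and \eqref{g},
\begin{equation}\label{BL}
\limsup_{n\to\infty}\big(\|u_n^q-u^q\|_1+\|u_n-u\|_q^q\big)\le Cm .
\end{equation}
Hence, by \eqref{dec}, $\nu_n-\tr u=f_n+\la_n$ with
$$\limsup_{n\to\infty}\big(\|f_n\|_{L^1(\bd)}+\|\la_n\|_{-s,q}^q\big)\le Cm .$$
Let $\ep>0$. Since bounded functions belong to $B^{-s,q}$, we can write $\tr u=f+\la$ with $\|f\|_{L^1(\bd)}\le\ep$ and $\la\in B^{-s,q}$. Lemma \ref{wolff}(i) and \eqref{KB} give
$$\limsup_{n\to\infty}J_n(\rho)\le C(m+\ep)+C\int_{\Om_{2\rho}}|\BS[\la]|^q\de^\al dx .$$
Letting $\rho\to0$ and then $\ep\to0$, we obtain $\mathfrak d\le Cm$.

For the reverse inequality fix $\rho$, and let $\nu_n'$ be the restriction of $\nu_n$ to $\{\WW_\rho[\nu_n]\le1\}$. Then
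$$\|\nu_n-\nu_n'\|_\MM+\int_{\bd}\WW_\rho[\nu_n']\,d\nu_n'\le J_n(\rho).$$
By Lemma \ref{wolff}(ii) and \eqref{posB}, $\nu_n'\in B^{-s,q}$. Put $v_n=u_{\nu_n'}$. By Lemma \ref{main},
$$0\le v_n\le u_n,\qquad\|u_n^q-v_n^q\|_1\le CJ_n(\rho).$$
By \eqref{int},
\begin{equation}\label{dom}
v_n\le\KK[\nu_n']+\GG[Vv_n]\le C\,\BS[\nu_n']+C'\de^\al,
\end{equation}
where $C'$ depends on $\sup_n\|\nu_n\|_\MM$. Lemma \ref{wolff}(ii) now gives
$$\int_{\Om_\beta}u_n^q\de^\al dx\le CJ_n(\rho)+C''\beta,$$
with $C''$ independent of $n$ and $\beta$. Let $n\to\infty$, $\beta\to0$ and $\rho\to0$, in this order. By \eqref{m}, $m\le C\mathfrak d$. This proves \eqref{loss}.

We turn to the equivalences. If (a) holds, it holds for every subsequence. By \eqref{loss}, every limit point of $\{u_n\}$ then has trace $\nu$, and (b) follows from uniqueness.

If (b) holds, then $m=0$. So (a) holds by \eqref{loss}, and $u_n\to u_\nu$ in $L^q_{\de^\al}$ by \eqref{BL}. As in \eqref{dom}, $u_n\le C\,\BS[\nu_n]+C'\de^\al$. Since $k(x,y)\de(x)^{-\al_-}\le|x-y|^{1-N}$, the functions $u_n\de^{-\al_-}$ are uniformly integrable. This gives (c).

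Finally, (c) implies (d) by Theorem A, and (d) implies (b) by Theorem A and precompactness. \qed

\end{document}
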